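\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\title{On the min-max width and the Yamabe invariant of three-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among conformally flat three-spheres of given volume and positive Ricci curvature, the round one has the largest width. What survives without these two hypotheses? We prove that the Simon-Smith width of a three-sphere with volume $V$ and Yamabe invariant $\mathcal Y>0$ is at most $24\pi V^{2/3}/\mathcal Y$, with equality only for round metrics, unless there is a stable minimal two-sphere of less than half this area. For the least area of a minimal two-sphere, the same sharp bound holds without exception. We also bound sharply the width of every conformally flat three-sphere by the $L^{7/2}$ norm of its conformal factor.
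\end{abstract}

\maketitle

\section{Introduction}

Let $S^3$ be the unit sphere of $\mathbb R^4$, with round metric $g_1$, and let $\overline\Sigma_t$, $t\in[-1,1]$, be its slices by the hyperplanes $x^4=t$. A \textit{sweep-out} is a family $\Sigma_t=F_t(\overline\Sigma_t)$, where $F_t$ is a smooth path of diffeomorphisms isotopic to the identity. The \textit{Simon-Smith width} of a Riemannian metric $g$ on $S^3$ is
\[
W(g)=\inf_{\{\Sigma_t\}}\ \max_{t\in[-1,1]} area(\Sigma_t,g).
\]
It is the total area of finitely many disjoint embedded minimal two-spheres, counted with multiplicities \cite{Smi}, \cite{ColdeL}.

Ambrozio and Montezuma (\cite{AmbMon}, Theorem 1.2.1) proved that, if $g$ is conformally flat and has positive Ricci curvature, then
\begin{equation}\label{eq-AM}\tag{1}
W(g)\le \sqrt[3]{\frac{16}{\pi}}\; vol(S^3,g)^{\frac23},
\end{equation}
with equality only if $g$ is round, that is, has constant sectional curvature. They follow the width along the Yamabe flow. Together, their two hypotheses keep the Ricci curvature positive, so that the width is at all times the area of a single minimal sphere. Otherwise stable components may appear, and each of them can make the width decrease faster. We present two ways around this difficulty: changing the invariant, and changing the flow.

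\subsection{The width and the Yamabe invariant} Write $R_g$ for the scalar curvature, and
\[
\mathcal Y([g])=\inf_{h\in[g]}\frac{\int_{S^3}R_h\,dV_h}{vol(S^3,h)^{\frac13}}
\]
for the Yamabe invariant of the conformal class $[g]$. Let $\mathcal A(g)$ be the least area of an embedded stable minimal two-sphere in $(S^3,g)$, with $\mathcal A(g)=+\infty$ if there is none. Our main result is the following.

\begin{thm}\label{thm-main}
Every Riemannian metric $g$ on $S^3$ with $\mathcal Y([g])>0$ satisfies
\[
\min\{W(g),\,2\mathcal A(g)\}\le \frac{24\pi}{\mathcal Y([g])}\,vol(S^3,g)^{\frac23}.
\]
Equality holds if and only if $g$ is round.
\end{thm}

For conformally flat metrics $24\pi/\mathcal Y=\sqrt[3]{16/\pi}$, and positive Ricci curvature gives $\mathcal A=+\infty$. Thus Theorem \ref{thm-main} contains \eqref{eq-AM}. It extends \eqref{eq-AM} to every conformal class of positive Yamabe invariant, and to every metric with no stable minimal two-sphere of area less than $W(g)/2$. The resulting bound on $W(g)$ was obtained in \cite{AmbMon}, Proposition 1.4.2, for local maxima of the normalised width that have no stable minimal surface of area at most $W(g)$.

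The next consequence needs no assumption on stable surfaces.

\begin{cor}\label{cor-least-area}
If $\mathcal Y([g])>0$, then $(S^3,g)$ contains an embedded minimal two-sphere $\Sigma$ of Morse index at most one such that
\[
area(\Sigma,g)\le \frac{24\pi}{\mathcal Y([g])}\,vol(S^3,g)^{\frac23},
\]
with strict inequality unless $g$ is round.
\end{cor}

In particular, among \textit{all} conformally flat metrics of given volume, the round ones are the only maximisers of the least area of an embedded minimal two-sphere.

\subsection{The width of conformally flat three-spheres} In the conformal class of $g_1$, the hypothesis on stable spheres can be tested on the conformal factor.

\begin{cor}\label{cor-flat}
Let $g=w^2g_1$ have volume $2\pi^2$. Assume one of the following, where derivatives and norms refer to $g_1$:
\begin{itemize}
\item[$i)$] $(S^3,g)$ has no embedded stable minimal two-sphere of area less than $2\pi$;
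\item[$ii)$] $1+|\nabla\log w|^2\le 2w^2$;
\item[$iii)$] $\Delta w<w$.
\end{itemize}
Then $W(g)\le4\pi$, with equality if and only if $g$ is round.
\end{cor}

Condition $ii)$ describes an explicit $C^1$ neighbourhood of $g_1$, in which the curvature has no lower bound. Our second theorem applies to every conformal factor.

\begin{thm}\label{thm-Lp}
Let $\hat g$ be a metric on $S^3$ with $Ric_{\hat g}\ge2\hat g$, for instance $\hat g=g_1$. For every smooth function $w>0$,
\[
W(w^2\hat g)\le 4\pi\left(\fint_{S^3}w^{\frac72}\,dV_{\hat g}\right)^{\frac47}.
\]
Equality holds if and only if $w$ is constant and $\hat g$ has constant sectional curvature one.
\end{thm}

For $\hat g=g_1$, replacing the $L^{7/2}$ norm by the $L^3$ norm would give \eqref{eq-AM} for all conformally flat metrics. We have neither proved nor disproved that statement. By Corollary \ref{cor-flat}, a counterexample of volume $2\pi^2$ must contain a stable minimal two-sphere of area less than $2\pi$.

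\subsection{Related results, and structure of the paper} Marques and Neves \cite{MarNev-Duke} used the Ricci flow to prove that $W\le4\pi$ when $Ric>0$ and $R\ge6$, and Talipov \cite{Tal} recently treated the higher widths in the same way. Without the hypothesis on the Ricci curvature the width is unbounded \cite{Mon}, but Song \cite{Son} still found a minimal surface of area at most $4\pi$. Corollary \ref{cor-least-area} is a conformal counterpart of his theorem. Non-sharp conformal bounds for the Almgren-Pitts width are due to Glynn-Adey and Liokumovich \cite{GlALio}.

To prove Theorem \ref{thm-main} we introduce a \textit{branched width}, which generically is the area of a single minimal sphere. It is related to the tree foliations of Liokumovich and Maximo \cite{LioMax}, and its dual definition resembles the tangles of Robertson and Seymour \cite{RobSey}. We use the squeezing maps of \cite{MarNev-index} and the neck cutting of \cite{DeLPel}. Lemma \ref{lemm-collar} is an elementary relative of the interpolation results of Ketover, Liokumovich and Song \cite{KetLioSon}. The use of the Yamabe flow comes from \cite{AmbMon}. For Theorem \ref{thm-Lp} we keep the width, and use a conformal flow under which stable minimal surfaces lose no area.

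Section \ref{Sec-2} collects what we need from min-max theory. Section \ref{Sec-3} studies the branched width. Theorem \ref{thm-main} and its corollaries are proved in Section \ref{Sec-4}, and Theorem \ref{thm-Lp} in Section \ref{Sec-5}. The Appendix contains a compactness theorem and a crude bound for the width.

\section{Configurations and derivatives of min-max invariants}\label{Sec-2}

\subsection{Configurations} From now on, a \textit{sphere} is a smoothly embedded two-sphere in $S^3$, and $|\Sigma|=|\Sigma|_g$ denotes area. A \textit{ball} $B$ is the closure of one side of a sphere, and $B^*$ is the closure of the other side. Both are diffeomorphic to the closed three-ball, by Alexander's theorem. Round balls are geodesic balls of $g_1$. Two balls, or two finite disjoint unions of spheres, are \textit{isotopic below $c$} if an ambient isotopy takes one to the other while the area of the (boundary) surface stays less than $c$.

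A \textit{configuration} is a finite, possibly empty, sum $C=\sum m_i\Sigma_i$ of disjoint minimal spheres, with positive integer multiplicities, such that
\[
\sum m_i\,ind(\Sigma_i)\le1.
\]
Its area is $|C|=\sum m_i|\Sigma_i|$. We call a smooth metric \textit{generic} if its minimal spheres have no non-trivial Jacobi fields and their areas are linearly independent over $\mathbb Q$. Generic metrics are dense (\cite{Whi} and \cite{MarNev-top}, Proposition 8.6).

We use the min-max theorem in the following form.

\begin{thm}\label{thm-minmax}
Let $B_0$, $B_1$ be balls in $(S^3,g)$, and let $L$ be the infimum of the numbers $c$ such that they are isotopic below $c$. If $L>\max\{|\partial B_0|,|\partial B_1|\}$, then $L$ is the area of a configuration. So is $W(g)$.
\end{thm}

\begin{proof}
Let $g$ be generic, and fix a homotopy class of paths from $B_0$ to $B_1$. Its min-max value has the form $\sum m_i|\Sigma_i|$, for disjoint minimal spheres $\Sigma_i$ (\cite{Smi}, \cite{ColdeL}, \cite{DeLPel}). These can be chosen with $\sum ind(\Sigma_i)\le1$ (\cite{MarNev-index}, Theorem 1.2 and Subsection 1.3). They can also be chosen with $m_i=1$ whenever $\Sigma_i$ is unstable (\cite{WanZho}, Theorem B and Section 7). The two choices have the same total area, so they coincide. The same applies to $W(g)$. Since $L$ and $W$ are continuous in the metric, Theorem \ref{thm-compactness} allows us to take the infimum over homotopy classes and to pass to arbitrary metrics.
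\end{proof}

We also need its analogue without parameters.

\begin{lemm}\label{lemm-minimise}
Let $\Sigma$ be a finite disjoint union of spheres with $|\Sigma|<c$. There are surfaces $\Sigma^j$, isotopic to $\Sigma$ below $c$, that converge as varifolds to a configuration of stable spheres of total area at most $|\Sigma|$.
\end{lemm}

\begin{proof}
Let $L$ be the infimum of the area among surfaces isotopic to $\Sigma$ below $c$. Choose such surfaces with $|\Sigma^j|<L+1/j$, converging to a varifold $V$. The flow of a vector field cannot decrease the mass of $V$ for short times, since it would take $\Sigma^j$, below $c$, to a surface of area less than $L$. Hence $V$ is stationary and stable.

Moreover, once $L+2/j<c$, no isotopy decreases $|\Sigma^j|$ by $1/j$ while keeping the area at most $|\Sigma^j|+1/(8j)$. That is, $\Sigma^j$ is $1/j$-almost minimising in every open set. The stationary limit of a sequence that is $1/j$-almost minimising in small annuli is a smooth embedded minimal surface with integer multiplicities (\cite{ColdeL}, Theorem 7.1). The sum of the genera of its components is at most the genus of the sequence \cite{DeLPel}, which is zero.
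\end{proof}

\subsection{Varying metrics} The following lemma is the argument of \cite{MarNevSon}, Lemma 2, and \cite{AmbMon}, Lemma 2.2.3, for a general invariant $F>0$ such that
\begin{equation}\label{eq-monotone}
g\le\lambda h\quad\Rightarrow\quad F(g)\le\lambda F(h).
\end{equation}
Such an invariant is locally Lipschitz in the $C^0$ norm, and so extends to continuous metrics.

\begin{lemm}\label{lemm-derivative}
Assume that $F$ satisfies \eqref{eq-monotone} and is the area of a configuration for every generic metric. Any smooth path of metrics $g(t)$, $t\in[0,T]$, can be approximated in $C^1([0,T],C^4)$ by paths $h(t)$ with the following property: for almost every $t$, there is a configuration $C=\sum m_i\Sigma_i$ of $h(t)$ with
\[
|C|=F(h(t))\quad\text{and}\quad\frac{d}{dt}F(h(t))=\frac12\sum m_i\int_{\Sigma_i}\mathrm{Tr}_{\Sigma_i}(\partial_th)\,dA.
\]
If $F$ is generically the area of a single minimal sphere of index at most one, then $C$ can be taken to be such a sphere.
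\end{lemm}

\begin{proof}
By White's structure theorem \cite{Whi} and Smale's transversality theorem, as in the two references above, we can choose $h$ so that, for almost every $t$, no minimal sphere of $h(t)$ has a non-trivial Jacobi field. Fix such a time $t_0$ at which the Lipschitz function $F(h(t))$ is differentiable.

By Theorem \ref{thm-compactness}, the value of $F$ at a generic metric near $h(t_0)$ is the area of the continuation of one of finitely many configurations of $h(t_0)$, of the required type. By continuity, this holds for all nearby metrics. One configuration $C$ therefore serves for a sequence of times $t_k\to t_0$, $t_k\neq t_0$. Computing the derivative along this sequence gives the formula, because $C$ is minimal.
\end{proof}

We will combine the lemma with the following estimates. Let $\Sigma$ be a minimal sphere with unit normal $\nu$, second fundamental form $A$ and index at most one. Then
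\begin{equation}\label{eq-Hersch}
\int_\Sigma Ric(\nu,\nu)+|A|^2\,dA\le8\pi\,ind(\Sigma).
\end{equation}
For stable spheres, test the second variation with a constant. For index one, this is Hersch's trick (\cite{MarNev-Duke}, Appendix A). The Gauss equation $R=2K+2Ric(\nu,\nu)+|A|^2$ and the Gauss-Bonnet theorem then give
\begin{equation}\label{eq-R}
\int_\Sigma R\,dA\le24\pi\quad\text{and}\quad\int_\Sigma R-Ric(\nu,\nu)\,dA\le16\pi.
\end{equation}

\section{The branched width}\label{Sec-3}

\subsection{Charges} Given disjoint balls $B_1$, $B_2$ and an embedded arc joining them in their complement, let $B_1\natural B_2$ be the ball obtained by adding a thin tube around the arc and rounding the corners. Statements about $B_1\natural B_2$ are meant for every arc and all sufficiently thin tubes. An ambient isotopy that keeps $\partial B_1\cup\partial B_2$ below $c$ also keeps $B_1\natural B_2$ below $c$.

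A \textit{charge of order $c$} is a real function $\tau$, defined on the balls with $|\partial B|<c$, such that
\begin{itemize}
\item[$(a)$] $\tau$ is invariant under isotopies below $c$;
\item[$(b)$] $\tau(B)+\tau(B^*)=1$;
\item[$(c)$] $\tau(B_1\natural B_2)=\tau(B_1)+\tau(B_2)$ whenever $|\partial B_1|+|\partial B_2|<c$.
\end{itemize}
The \textit{branched width} of $g$ is
\[
W_b(g)=\sup\{c>0;\ \text{there exists a charge of order }c\}.
\]
It satisfies \eqref{eq-monotone}. Informally, a charge prevents us from sweeping out $S^3$ below $c$, even if the spheres are allowed to split and the pieces then move separately.

Charges are additive under \textit{surgery}. Let $D$ be a disc that meets a sphere transversally, exactly along $\partial D$. It lies in one of the two balls $B$ bounded by the sphere, and removing a thin neighbourhood of $D$ leaves disjoint balls $B'$ and $B''$. If $|\partial B|+2|D|<c$, then widening a tube across this neighbourhood takes $B'\natural B''$ to $B$ below $c$. Hence $\tau(B)=\tau(B')+\tau(B'')$.

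\begin{lemm}\label{lemm-small}
There is $K=K(g)$ such that every ball $B$ with $vol(B)\le vol(B^*)$ is isotopic below $K|\partial B|$ to arbitrarily small round balls. If $K|\partial B|\le c$, then every charge of order $c$ vanishes on $B$.
\end{lemm}

\begin{proof}
Up to constant factors, we can measure with $g_1$. The conformal dilations that push $S^3\setminus\{p\}$ towards $-p$ have derivative at most $2/|x-p|$ at $x$. Since $|x-p|^{-2}$ is integrable in $p$, averaging gives an interior point $p$ of $B^*$ with
\[
\int_{\partial B}|x-p|^{-2}dA\le K'|\partial B|.
\]
The dilated copies of $\partial B$ thus have area at most $4K'|\partial B|$. In stereographic coordinates with $p$ at infinity, the dilations are homotheties, and $B$ is isotopic in $\mathbb R^3$ to a round ball. After shrinking $B$ enough, we follow a scaled copy of this isotopy, along which the area is negligible.

By the same scaling argument, the sum of two small round balls is isotopic with negligible area to a small round ball. The common charge $x$ of small round balls therefore satisfies $2x=x$.
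\end{proof}

By the lemma and the isotopy extension theorem, $W(g)$ is the infimum of the numbers $c$ such that a small round ball is isotopic below $c$ to the complement of a small round ball. These have charges $0$ and $1$, so $W_b(g)\le W(g)$.

\subsection{Spheres in a collar} Let $\Gamma$ be a minimal sphere, bounding balls $B^+$ and $B^-$. A \textit{collar} is a neighbourhood $N=\Gamma\times[-2\eta,2\eta]$ of $\Gamma=\Gamma\times\{0\}$, in coordinates $(y,r)$ such that $g=\ell^2dr^2+h_r$. We write $N'=\Gamma\times(-\eta,\eta)$, and define the squeezing maps $S_\lambda(y,r)=(y,\lambda r)$ for $\lambda\in(0,1]$.

These maps form the flow of $-X$, where $X=r\partial_r$. The eigenvalues of $\frac12\mathcal L_Xg$ are $1+O(r)$, $r\ell k_1$ and $r\ell k_2$, where $k_1$, $k_2$ are the principal curvatures of the slices. In a thin collar, the divergence of $X$ along any plane is therefore at least $r\ell H$, where $H=k_1+k_2=O(r)$. It follows that:
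\begin{itemize}
\item squeezing multiplies the area of any surface in $N$ by at most $1+O(\eta^2)$;
\item if $\Gamma$ is strictly stable, it has arbitrarily thin collars in which squeezing does not increase area. Indeed, $rH\ge0$ if the slices leave $\Gamma$ with normal speed equal to the first Jacobi eigenfunction.
\end{itemize}

If $\partial B$ lies in the interior of $N$, set $e_\pm(B)=1$ when $B$ contains $B^\pm\setminus N$, and $e_\pm(B)=0$ otherwise.

\begin{lemm}\label{lemm-collar}
Let $|\Gamma|<c$, and let $B$ be a ball with boundary in the interior of $N$. Assume that $|S_\lambda(\partial B)|\le a<c$ for all $\lambda\in(0,1]$.
\begin{itemize}
\item[$i)$] If $a<2|\Gamma|$, then $B$ is isotopic below $c$ to a small round ball, to $B^+$, to $B^-$, or to the complement of a small round ball, according as $(e_+,e_-)$ is $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$.
\item[$ii)$] In any case, every charge of order $c$ satisfies
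\[
\tau(B)=e_+(B)\tau(B^+)+e_-(B)\tau(B^-).
\]
\end{itemize}
\end{lemm}

\begin{proof}
We first flatten $\Sigma=\partial B$. Let $n(y)$ be the number of points of $\Sigma$ over $y\in\Gamma$. If $\Phi$ is a fibre-preserving diffeomorphism of $N$ covering a diffeomorphism $\varphi$ of $\Gamma$, the area formula gives
\begin{equation}\label{eq-squeeze}
\lim_{\lambda\to0}|S_\lambda\Phi(\Sigma)|=\int_\Gamma n\,\varphi^*dA,
\end{equation}
uniformly over compact families of $\Phi$. In particular $\int_\Gamma n\,dA\le a$. By Sard's theorem, there is a closed disc $D\subset\Gamma$ over a neighbourhood of which $\Sigma$ consists of $k$ disjoint graphs, with $k|\Gamma|\le a$.

Let $\omega\ge0$ be a two-form supported in $D$ with integral $|\Gamma|$, and let $\varepsilon>0$. Moser's theorem gives an isotopy $\varphi_s$ of $\Gamma$ with $\varphi_s^*dA=(1-s)dA+s\omega$ for $0\le s\le1-\varepsilon$. Along it,
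\[
\int_\Gamma n\,\varphi_s^*dA=(1-s)\int_\Gamma n\,dA+sk|\Gamma|\le a.
\]
The final image of $\Gamma\setminus D$ is a disc of area at most $\varepsilon|\Gamma|$. We continue by an area-preserving isotopy of $\Gamma$ that makes it a geodesic disc $E$, and then by an isotopy along the fibres that makes the $k$ graphs horizontal. Neither changes the right-hand side of \eqref{eq-squeeze}.

Now squeeze $\Sigma$ by a very small $\lambda$, and then follow these isotopies composed with $S_\lambda$. Inside $N$ and below $c$, we reach a sphere formed by $k$ sheets $(\Gamma\setminus E)\times\{r_i\}$ and a remainder over $E$. The diameter of the remainder and the heights $r_i$ are as small as we wish. By \eqref{eq-squeeze} applied over $\Gamma\setminus D$, the remainder has area at most $2\varepsilon a$.

If $k=0$, Lemma \ref{lemm-small} applies. If $k=1$, then in coordinates around the remainder our sphere is a plane modified in a small ball. Homotheties centred on the plane shrink the modified part, keeping its area small. By Alexander's theorem, a compactly supported isotopy of $\mathbb R^3$ undoes the modification, and a sufficiently small copy of it costs negligible area. We arrive at a slice, and then at $\Gamma$, without leaving $N$. This proves $i)$.

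For general $k$, enclose the remainder in a small coordinate sphere $Z$ that meets each sheet in one circle. Perform surgery along discs in $Z$ bounded by these circles, innermost first. This adds at most $2k|Z|$ to the area, up to an arbitrarily small error, so the total stays less than $c$. We obtain spheres of small area inside $Z$, and $k$ spheres of the kind just treated. The formula in $ii)$ holds for the balls they bound. Both of its sides are invariant under the isotopies used, satisfy $(b)$, and are additive under these surgeries. Hence it holds for $B$.
\end{proof}

\subsection{Comparison with the width} We now show that branching only matters in the presence of small stable spheres.

\begin{prop}\label{prop-compare}
For every metric $g$ on $S^3$,
\[
\min\{W(g),2\mathcal A(g)\}\le W_b(g)\le W(g).
\]
\end{prop}

\begin{proof}
Only the first inequality remains. Let $0<c<\min\{W(g),2\mathcal A(g)\}$. Call a ball trivial if it is isotopic below $c$ to arbitrarily small round balls. As $c<W(g)$, the balls $B$ and $B^*$ cannot both be trivial. Set $\tau(B)=0$ if $B$ is trivial, $\tau(B)=1$ if $B^*$ is trivial, and $\tau(B)=1/2$ otherwise. Properties $(a)$ and $(b)$ are clear.

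To prove $(c)$, apply Lemma \ref{lemm-minimise} to $\Sigma=\partial B_1\cup\partial B_2$, carrying the arc along. We may then assume that $\Sigma$ is as close as we wish, as a varifold, to a stable configuration of area less than $c<2\mathcal A(g)$. This configuration is empty, or is a single sphere $\Gamma$ with multiplicity one.

In the first case, each of $B_1$, $B_2$ and $B_1\natural B_2$ fills a fraction of the volume close to $0$ or to $1$, by the isoperimetric inequality. By Lemma \ref{lemm-small}, $\tau$ is the integer nearest to this fraction, and $(c)$ follows.

In the second case, fix $a\in(|\Gamma|,c)$ and a collar $N$ of $\Gamma$ in which squeezing multiplies areas by a factor less than $a/|\Gamma|$. The surface $\Sigma$ has area $|\Gamma|+o(1)$, of which $o(1)$ lies outside $N'$. We push it into $N$ as follows. Identify $B^\pm\setminus N'$ with the Euclidean ball of radius $3$, so that $B^\pm\setminus N$ is the open unit ball. Fix a smooth function $\varrho$ on $[0,\infty)$ with $\varrho(0)>3/2$, $\varrho'>0$, and $\varrho(t)=t$ for $t\ge2$. For $|p|<1/2$, the maps
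\[
x\mapsto(1-s)x+s\left(p+\varrho(|x-p|)\frac{x-p}{|x-p|}\right),\qquad s\in[0,1],
\]
are embeddings of the complement of $p$, with derivative at most $K/|x-p|$, and the last one misses the closed unit ball. By averaging as in Lemma \ref{lemm-small}, we can choose centres $p^\pm$, off $\Sigma$ and the arc, for which the moving part of $\Sigma$ keeps area $o(1)$.

After this isotopy, Lemma \ref{lemm-collar} $i)$ applies to $B_1$, $B_2$ and $B_1\natural B_2$, because $a<2\mathcal A(g)\le2|\Gamma|$. On these three balls, $\tau=e_+\tau(B^+)+e_-\tau(B^-)$. Since $e_\pm$ records whether a ball contained $p^\pm$, it is additive, and $(c)$ follows.
\end{proof}

\subsection{The branched width is the area of one sphere} The next result is the reason for introducing $W_b$.

\begin{prop}\label{prop-one-sphere}
If $g$ is generic, then $W_b(g)$ is the area of a minimal sphere of index at most one.
\end{prop}

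\begin{proof}
\textit{Step 1: for every metric, $W_b$ is the area of a configuration.} We have $0<W_b<\infty$ by Proposition \ref{prop-compare}, and the set of areas of configurations is closed by Theorem \ref{thm-compactness}. If the claim fails, this set misses an interval $[c_-,c_+]$ with $0<c_-<W_b<c_+$. Let $\tau$ be a charge of order $c_-$.

By Lemma \ref{lemm-minimise}, a ball with $|\partial B|<c_+$ is isotopic below $c_+$ to a ball $B'$ with $|\partial B'|<c_-$. By Theorem \ref{thm-minmax}, any two choices of $B'$ are isotopic below $c_-$. Hence $\tau(B):=\tau(B')$ is well defined, and satisfies $(a)$ and $(b)$. It also satisfies $(c)$, since Lemma \ref{lemm-minimise} brings the total area of $\partial B_1\cup\partial B_2$ under $c_-$ too. We have built a charge of order $c_+>W_b$, a contradiction.

\smallskip
\textit{Step 2: a perturbation of the metric.} Let $g$ be generic, and let $C=\sum m_i\Sigma_i$ be the unique configuration of area $b=W_b(g)$. Suppose that $C$ is not a single sphere with multiplicity one. Then $|\Sigma_i|<b$ for all $i$, and some component, say $\Sigma_1$, is stable. Set $\alpha=|\Sigma_1|/4$.

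Choose disjoint collars $N_i$ of the $\Sigma_i$. For the stable components, we require that squeezing does not increase area. For the unstable component, if there is one, we require that squeezing adds at most $\alpha/2$ to any area not exceeding $b$.

Take smooth functions $\psi,\chi:S^3\to[0,1]$ as follows. The function $\psi$ vanishes near $\bigcup\Sigma_i$ and equals one outside $\bigcup N_i'$. The function $\chi$ equals one near $\Sigma_1$ and is supported in $N_1$. Consider
\[
g'=(1+\varepsilon\psi-\varepsilon\delta\chi)\,g,\qquad\theta=\varepsilon\delta\alpha.
\]
Each $\Sigma_i$ is minimal for $g'$. By Step 1, Theorem \ref{thm-compactness} and the continuity of $W_b$, we can fix $\varepsilon\in(0,1/2)$ so small that, for all $\delta\in(0,1]$,
\begin{equation}\label{eq-perturbed}
W_b(g')=|C|_{g'}=b-\varepsilon\delta m_1|\Sigma_1|\le b-4\theta.
\end{equation}
For small $\delta$, we will contradict \eqref{eq-perturbed} by constructing a charge of order $b-3\theta$ for $g'$. Unlabelled areas and integrals refer to $g$, and $K$ denotes constants independent of $\delta$.

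Call a finite disjoint union of spheres $\Sigma$ \textit{low} if $|\Sigma|<b-\theta$, and \textit{concentrated} if
\[
\int_\Sigma\psi\,dA<2b\delta\quad\text{and}\quad\int_\Sigma(1-\chi)\,dA<b-\alpha.
\]
Both conditions are open, pass to components, and survive the addition of thin tubes.

If $|\Sigma|_{g'}<b-3\theta$, then $\Sigma$ is low or concentrated. Indeed, $|\Sigma|<2b$, and if $\Sigma$ is not low, then $|\Sigma|_{g'}-|\Sigma|<-2\theta$, which reads
\[
\int_\Sigma\psi\,dA<\delta\left(\int_\Sigma\chi\,dA-2\alpha\right).
\]
This gives the first inequality, and also $\int_\Sigma\chi\,dA>2\alpha$. The second follows, because $|\Sigma|\le|\Sigma|_{g'}+2b\varepsilon\delta<b+\alpha$ for small $\delta$.

\smallskip
\textit{Step 3: a charge for concentrated spheres.} Let $\tau$ be a charge for $g$ of order $c=b-\theta/4$. For small $\delta$, it is defined on the two sides $B_i^\pm$ of each $\Sigma_i$. Let $\Omega_j$ be the components of $S^3\setminus\bigcup N_i$. They are the vertices of a tree whose edges are the $\Sigma_i$. Using $(b)$ and working inwards from the leaves, we find numbers $t_j$ such that
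\[
\sum_{\Omega_j\subset B_i^\pm}t_j=\tau(B_i^\pm)\quad\text{for all }i\text{ and both signs}.
\]
Let $B$ be a ball with $\int_{\partial B}\psi\,dA<3b\delta$. For small $\delta$, the relative isoperimetric inequality shows that $B$ contains less than one tenth, or more than nine tenths, of the volume of each $\Omega_j$. Define $\sigma(B)$ as the sum of the $t_j$ over the indices of the second kind. Within this class of balls, $\sigma$ is invariant under isotopies, satisfies $(b)$ and $(c)$, and is additive under surgery.

We claim that $\sigma(B)=\tau(B)$ if $\partial B$ is both low and concentrated. By the coarea formula, there are slices $\Sigma_i\times\{r_i^\pm\}$, with $\eta<\pm r_i^\pm<2\eta$, that meet $\partial B$ transversally in circles of total length at most $K\delta$. A circle of length $l$ bounds a disc of area at most $Kl^2$ in its slice, and any two of these small discs are nested or disjoint. Perform surgery along them, innermost first. The area added is at most $K\delta^2$, which is less than $\min\{\theta/2,b\delta\}$ for small $\delta$. So both $\tau$ and $\sigma$ are defined and additive at every stage, and it suffices to prove the claim for the resulting spheres. There are three kinds.
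\begin{itemize}
\item A sphere that misses $\bigcup N_i'$ has area less than $3b\delta$. Both $\sigma$ and $\tau$ vanish on its side of small volume, by Lemma \ref{lemm-small}.
\item A sphere in the collar of a stable component has area less than $b-\theta/2$, and so do its squeezed images.
\item A sphere in the collar of the unstable component has area less than $b-\alpha+\theta/2$, because $\chi$ vanishes there. Its squeezed images have area less than $b-\alpha/2+\theta/2$, which is less than $c$ for small $\delta$.
\end{itemize}
In the last two cases, Lemma \ref{lemm-collar} $ii)$ and the choice of the $t_j$ give $\tau=\sigma$. The claim is proved.

Finally, for balls with $|\partial B|_{g'}<b-3\theta$, set $\tau'(B)=\tau(B)$ if $\partial B$ is low and $\tau'(B)=\sigma(B)$ if $\partial B$ is concentrated. This is well defined, locally constant along isotopies, and satisfies $(b)$. If $\partial B_1\cup\partial B_2$ has $g'$-area less than $b-3\theta$, then the boundaries of $B_1$, $B_2$ and $B_1\natural B_2$ are all low or all concentrated, so $(c)$ holds as well. Thus $W_b(g')\ge b-3\theta$, contradicting \eqref{eq-perturbed}.
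\end{proof}

\section{The width and the Yamabe invariant}\label{Sec-4}

\subsection{The branched width along geometric flows} We use the Yamabe flow in the unnormalised form $\partial_tg=-R_g\,g$. Along it, in dimension three,
\begin{equation}\label{eq-Yamabe}
\frac{d}{dt}vol(S^3,g)^{\frac23}=-\frac{\int_{S^3}R_g\,dV_g}{vol(S^3,g)^{\frac13}}\le-\mathcal Y([g]),\qquad\partial_tR=2\Delta R+R^2.
\end{equation}
Brendle \cite{Bre} proved that, on a closed three-manifold, the volume-normalised flow exists for all time and converges to a metric of constant scalar curvature. If $\mathcal Y([g])>0$, it follows by rescaling that the unnormalised flow starting at $g$ exists up to a finite time $T(g)$, at which the metric tends uniformly to zero.

\begin{prop}\label{prop-flows}
If $\mathcal Y([g])>0$, then $W_b(g)\le24\pi\,T(g)$. Along any Ricci flow $\partial_tg=-2Ric$ on $S^3$, one has $W_b(g(t))\ge W_b(g(0))-16\pi t$.
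\end{prop}

\begin{proof}
Apply Lemma \ref{lemm-derivative} and Proposition \ref{prop-one-sphere} to the Yamabe flow on $[0,t]$, with $t<T(g)$. The approximating paths satisfy $\partial_th=-R_hh+o(1)$ uniformly, and the spheres $\Sigma$ given by the lemma have bounded area. By \eqref{eq-R}, at almost every time,
\[
\frac{d}{dt}W_b(h)=-\int_\Sigma R_h\,dA+o(1)\ge-24\pi+o(1).
\]
Integrating and passing to the limit gives $W_b(g)\le W_b(g(t))+24\pi t$. By \eqref{eq-monotone}, $W_b(g(t))\to0$ as $t\to T(g)$. For the Ricci flow, use the second inequality of \eqref{eq-R} in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}} By \eqref{eq-Yamabe} and Propositions \ref{prop-compare} and \ref{prop-flows},
\[
\min\{W(g),2\mathcal A(g)\}\le W_b(g)\le24\pi\,T(g)\le\frac{24\pi}{\mathcal Y([g])}\,vol(S^3,g)^{\frac23}.
\]
Round metrics give equality. Conversely, if equality holds, then the inequality in \eqref{eq-Yamabe} is an equality at all times. So $g$ attains $\mathcal Y([g])$ and has constant scalar curvature. After scaling, $R_g=6$ and $W_b(g)=4\pi$.

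Suppose that $g$ is not Einstein, and let $g(t)$ be its Ricci flow. We have $\partial_tR=\Delta R+2|Ric|^2$ and $|Ric|^2\ge R^2/3$, strictly somewhere at $t=0$. The strong maximum principle gives $\min R_{g(t)}>6/(1-4t)$ for small $t>0$. By the second equation in \eqref{eq-Yamabe}, any metric $h$ of positive scalar curvature has $T(h)\le1/\min R_h$. Both parts of Proposition \ref{prop-flows} now give
\[
4\pi-16\pi t\le W_b(g(t))\le24\pi\,T(g(t))<4\pi(1-4t),
\]
which is absurd. Hence $g$ is Einstein, and therefore round. \qed

\subsection{Proof of Corollaries \ref{cor-least-area} and \ref{cor-flat}} Both are clear for round metrics, so we may assume that the inequality of Theorem \ref{thm-main} is strict. For Corollary \ref{cor-least-area}, take a component of a configuration of area $W(g)$ if $W(g)\le2\mathcal A(g)$, and a stable sphere of least area otherwise.

In Corollary \ref{cor-flat} we have $\mathcal Y([g])=6(2\pi^2)^{2/3}$, so $\min\{W(g),2\mathcal A(g)\}<4\pi$. This settles case $i)$, and we check that the other two imply it. A minimal sphere $\Sigma$ of $g$ has mean curvature $H=-2\partial_\nu\log w$ with respect to $g_1$. Under $ii)$, the Willmore inequality gives
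\[
4\pi\le\int_\Sigma\left(1+\frac{H^2}{4}\right)dA_{g_1}\le\int_\Sigma2w^2dA_{g_1}=2|\Sigma|_g.
\]
Under $iii)$, Lemma \ref{lemm-Ricci} below gives $\int_\Sigma Ric(\nu,\nu)\,dA>0$ for every minimal sphere, so none is stable. \qed

\section{The width of arbitrary conformal metrics}\label{Sec-5}

\subsection{A flow that does not shrink stable surfaces} Let $Ric_{\hat g}\ge2\hat g$ and $g=w^2\hat g$. Define
\[
\phi=2w^{-3}(w-\Delta_{\hat g}w)\quad\text{and}\quad Y=\nabla^g\log w.
\]

\begin{lemm}\label{lemm-Ricci}
For every tangent plane $P$ with $g$-unit normal $\nu$,
\begin{equation}\label{eq-pointwise}
Ric_g(\nu,\nu)\ge\phi+\mathrm{div}_PY.
\end{equation}
In particular, $\int_\Sigma Ric_g(\nu,\nu)\,dA\ge\int_\Sigma\phi\,dA$ on every closed minimal surface of $(S^3,g)$.
\end{lemm}

\begin{proof}
Let $\rho=\log w$. With derivatives taken in $g$, the conformal change formula is
\[
Ric_{\hat g}=Ric_g+\nabla^2\rho+d\rho\otimes d\rho+(\Delta\rho-|\nabla\rho|^2)g.
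\]
We have $Ric_{\hat g}(\nu,\nu)\ge2w^{-2}$, $d\rho(\nu)^2\le|\nabla\rho|^2$ and $\nabla^2\rho(\nu,\nu)=\Delta\rho-\mathrm{div}_PY$. Therefore $Ric_g(\nu,\nu)\ge2w^{-2}-2\Delta\rho+\mathrm{div}_PY$. It remains to note that $\Delta_g\rho=w^{-3}\Delta_{\hat g}w$.
\end{proof}

This suggests the flow $\partial_tg=-\phi g$, a fast diffusion equation for $w^3$. Its effect on the width does not depend on the number of stable components.

\begin{prop}\label{prop-diffusion}
If $g(t)=w(t)^2\hat g$ is a smooth path with $\partial_tg\ge-\phi g$, then $W(g(t))\ge W(g(0))-8\pi t$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lemm-derivative} to $F=W$. For the approximating paths $h$, inequality \eqref{eq-pointwise} holds with the same $\phi$ and $Y$, up to a uniform error $o(1)$. The divergence term integrates to zero on minimal spheres of $h$. By \eqref{eq-Hersch}, at almost every time,
\begin{align*}
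\frac{d}{dt}W(h)&\ge-\sum m_i\int_{\Sigma_i}Ric_h(\nu,\nu)\,dA+o(1)\\
&\ge-8\pi\sum m_i\,ind(\Sigma_i)+o(1)\ge-8\pi+o(1).
\end{align*}
Integrate and pass to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm-Lp}} Derivatives and averages now refer to $\hat g$. We use the following theorem of Bidaut-V\'eron and V\'eron (\cite{BidVer}, Theorem 6.1 and Corollary 6.2). On a closed three-manifold with $Ric\ge2$, for $2<q<6$ and every smooth $v>0$,
\begin{equation}\label{eq-Sobolev}
\left(\fint v^q\right)^{\frac2q}\le\frac{q-2}{3}\fint|\nabla v|^2+\fint v^2,
\end{equation}
with equality only for constants.

Given a small $\varepsilon\in(0,\min w)$, let $w(t)$ solve
\begin{equation}\label{eq-diffusion}
\partial_tw=w^{-2}(\Delta w-w+\varepsilon),\qquad w(0)=w.
\end{equation}
By the maximum principle, $\varepsilon\le w(t)\le M=\max w(0)$. The equation is thus uniformly parabolic, and the solution is smooth for all time. The metrics $g(t)=w(t)^2\hat g$ satisfy $\partial_tg=(-\phi+2\varepsilon w^{-3})g\ge-\phi g$.

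Let $Q(t)=(\fint w^{7/2})^{2/7}$ and $v=w^{3/4}$. Integrating by parts, and using \eqref{eq-Sobolev} with $q=14/3$ and H\"older's inequality,
\begin{align*}
Q^{\frac52}Q'&=\fint w^{\frac12}(\Delta w-w+\varepsilon)\\
&=-\fint\left(\frac89|\nabla v|^2+v^2\right)+\varepsilon\fint w^{\frac12}\le-Q^{\frac32}+\varepsilon Q^{\frac12}.
\end{align*}
Hence $(Q^2)'\le-2(1-\sqrt\varepsilon)$ as long as $Q\ge\sqrt\varepsilon$. So there is a time
\[
t_\varepsilon\le\frac{Q(0)^2}{2(1-\sqrt\varepsilon)}
\]
at which $Q\le\sqrt\varepsilon$. At this time $\fint w^4\le M^{1/2}\varepsilon^{7/4}$. Since $\hat g$ is comparable to $g_1$, Lemma \ref{lemm-means} shows that $W(g(t_\varepsilon))\to0$ as $\varepsilon\to0$. By Proposition \ref{prop-diffusion},
\[
W(g(0))\le\liminf_{\varepsilon\to0}\big(W(g(t_\varepsilon))+8\pi t_\varepsilon\big)\le4\pi Q(0)^2,
\]
which is the desired inequality.

If $w$ is not constant, then \eqref{eq-Sobolev} is strict at $t=0$. Solving \eqref{eq-diffusion} with $\varepsilon=0$ for a short time $t$ gives $Q(t)^2<Q(0)^2-2t$. The inequality just proved, applied to $g(t)$, yields
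\[
W(g(0))\le4\pi Q(t)^2+8\pi t<4\pi Q(0)^2.
\]
If $w$ is constant, equality means that $W(\hat g)=4\pi$. As $Ric_{\hat g}>0$ and $R_{\hat g}\ge6$, this happens exactly when $\hat g$ has constant sectional curvature one \cite{MarNev-Duke}. \qed

\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

\subsection{Compactness of configurations} Let $g_k\to g$ in $C^4$, and let $\Sigma_k$ be minimal spheres of $g_k$ with bounded area and index at most one. By \cite{Sha}, Theorem A.6, and \cite{AmbBuzCarSha} (see \cite{AmbMon}, Theorem A.1), a subsequence converges as varifolds to $m\Sigma$, where $\Sigma$ is a minimal sphere of index at most one and $m\in\{1,2\}$. If $m=1$, the convergence is graphical. If $m=2$, then $\Sigma$ has a positive Jacobi field, and so is stable. If the $\Sigma_k$ are stable, then $m=1$ and $\Sigma$ is stable. We use this result in the following form.

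\begin{thm}\label{thm-compactness}
If $g_k\to g$ in $C^4$, then any configurations $C_k$ of $g_k$ with bounded area subconverge to a configuration $C$ of $g$. If no minimal sphere of $g$ has a non-trivial Jacobi field, then $g$ has finitely many configurations of area below any given bound. In that case, for large $k$ in the subsequence, $C_k$ is the continuation of $C$ given by the implicit function theorem, with the same indices and multiplicities.
\end{thm}

\begin{proof}
The monotonicity formula bounds the number of components and their multiplicities, so we can pass to the limit in each component. Limits of disjoint minimal spheres are disjoint or equal, by the maximum principle. An unstable limit can only come from the unstable component, converging with multiplicity one. Thus $C$ is a configuration. Without Jacobi fields, every convergence is graphical, and the remaining assertions follow from the uniqueness in the implicit function theorem.
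\end{proof}

\subsection{A crude bound for the width} The next lemma is an elementary case of the estimates for spherical means that go back to Stein \cite{Ste}.

\begin{lemm}\label{lemm-means}
For every smooth $f>0$, $W(fg_1)\le4\pi^2\left(\fint f^2dV_{g_1}\right)^{1/2}$.
\end{lemm}

\begin{proof}
Expand $f=\sum f_l$ in spherical harmonics. The round sphere with centre $x$ and radius $r\in[0,\pi]$ has area $4\pi U(r,x)\sin r$ in the metric $fg_1$, where
\[
U(r,x)=\sum_{l\ge0}\frac{\sin((l+1)r)}{l+1}f_l(x).
\]
For each $r$ we have $\fint|\partial_rU|^2\le\fint f^2$. By averaging, some $x$ satisfies
\[
\max_rU(r,x)\le\int_0^\pi|\partial_rU(r,x)|\,dr\le\pi\left(\fint f^2\right)^{\frac12}.
\]
The round spheres centred at $x$ form a sweep-out.
\end{proof}

\end{document}
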